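# A Phase Transition for the Forced Stochastic Allen–Cahn Equation on the Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether space-time white noise enforces the one force–one solution principle for a scalar dissipative parabolic equation on the real line, whatever bounded stationary force is applied. The answer is no. We construct a bounded, smooth, stationary and mixing force for which the stochastic Allen–Cahn equation has two strictly ordered adapted stationary solutions at every small noise strength, and exactly one at large noise strength. The two solutions persist under a small constant external field. The proof builds a fault-tolerant memory out of sorting and copying of neighbouring bits, and shows that the equation can perform these operations.

**Keywords:** stochastic Allen–Cahn equation, stationary solution, one force–one solution, positive rates problem, comparator circuits.

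**AMS subject classifications:** 60H15, 60K35, 37L55.

## 1 Introduction

Let $\xi$ be a space-time white noise on $\mathbb R^2$. Let $h$ be a bounded smooth function, either deterministic or random and independent of $\xi$. We consider
$$
\partial_tu=\partial_x^2u+u-u^3+h(t,x)+\varepsilon\xi ,\qquad \varepsilon>0. \tag{1.1}
$$
A solution defined on all of $\mathbb R^2$ is called *entire*. A *stationary solution* is an entire solution that is a measurable function of $(h,\xi)$ and commutes with translations. It is *adapted* if $u(t,\cdot)$ depends only on the force before time $t$. The *one force–one solution principle* asserts that almost surely there is exactly one entire solution.

The model case is $du=(u-u^3)dt+\varepsilon\,dB$, whose three equilibria are replaced by one random equilibrium as soon as $\varepsilon>0$ (Crauel and Flandoli [10]). For $h=0$ the same collapse occurs on bounded intervals (Caraballo, Crauel, Langa and Robinson [8]). General results for order-preserving systems are due to Flandoli, Gess and Scheutzow [12] and Butkovsky and Scheutzow [7].

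Less is known on the whole line. Uniqueness is classical for strictly decreasing drifts [11]. For drifts that are only dissipative at infinity, Ashkarian and Tindel [4] prove existence of invariant measures. For autonomous equations with a Gibbs structure, Bignamini, De Vecchi and Villanueva Mariz [6] show that the invariant measure is unique exactly when the Gibbs measure is. A force depending on time and space destroys this structure.

Whether noise alone then guarantees uniqueness is a form of the *positive rates problem*, which asks if a noisy one-dimensional medium must forget its past. Gray [14] proved that attractive nearest-neighbour spin systems with periodic positive rates do forget. Equation (1.1) is their natural continuum counterpart, being local, bistable and order preserving.

One-dimensional media with permanent memory were constructed by Tsirelson [19], with rules depending on time and space, and by Gács [13], with homogeneous rules. Such constructions move stored symbols past one another, which a scalar parabolic equation cannot do. By Sturm's principle [2], a difference of two solutions with sign pattern $(+,-)$ never acquires the pattern $(-,+)$. To our knowledge, it has not been decided whether a scalar equation with uniformly non-degenerate noise and a bounded force can have permanent memory.

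We prove that it can (Theorems 2.3 and 2.5). With a suitable stationary and mixing force, (1.1) has a phase transition in $\varepsilon$. The two phases coexist for a whole interval of external fields, as in Toom's two-dimensional model [18]. The force has long-range dependence. We do not decide the cases of periodic or finitely dependent forces, or of autonomous equations with coloured or multiplicative noise.

The main observation is that a memory needs no exchange of bits. It is enough to sort and to copy. To repair a block of nominally equal bits, we sort it, discard both ends, and stretch the middle over the block. Sorting does not multiply errors, so this repair tolerates faults in its own execution.

Several ingredients are borrowed. Repair of redundant signals goes back to von Neumann [17]. Comparators and replicators were used for fault-tolerant sorting, without a one-dimensional constraint, by Assaf and Upfal [5]. Iterated self-simulation is the method of [19] and [13], and our counting of faults follows [1]. The gates are implemented by alternating heat flow and thresholding, as in the scheme of Merriman, Bence and Osher [15], but with a threshold that varies in space.

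Section 2 constructs the extremal solutions and deduces the main theorem from two results on deterministic forces. Section 3 treats noisy circuits, and Section 4 realizes them by the deterministic equation. Sections 5 and 6 prove the two deferred results.

## 2 The extremal stationary solutions and the phase transition

Put $f(u)=u-u^3$, and write $z=(t,x)$. A solution of (1.1) on an open set is a continuous function satisfying the equation in the sense of distributions. No growth condition is imposed.

For a rectangle $Q=(t_0,t_1)\times(x_0,x_1)$, let $Z_Q$ solve $(\partial_t-\partial_x^2)Z_Q=\xi$ with zero initial and Dirichlet data. It depends only on the noise in $Q$. It is almost surely Hölder continuous on $\overline Q$, with any exponent below $1/4$ (Walsh [20]).

We work pathwise on the set of those $\xi$ that have the form $(\partial_t-\partial_x^2)Z$, with $Z$ Hölder continuous, on every rectangle. This set is translation invariant and has full measure. If $u$ solves (1.1) in $Q$, then interior parabolic regularity shows that $v=u-\varepsilon Z$ is a classical solution of
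$$
\partial_tv=\partial_x^2v+f(v+\varepsilon Z)+h. \tag{2.1}
$$
In particular, the comparison principle holds.

The next two lemmas are standard in kind; compare Moinat and Weber [16] and Arnold and Chueshov [3].

**Lemma 2.1.** *For each $K$ there is a constant $A_K$ such that, if $|h|\le K$ and $\varepsilon|Z|\le K$ on $Q$, every solution in $Q$ satisfies*
$$
|u(t,x)|\le A_K\big(1+(t-t_0)^{-1/2}+(x-x_0)^{-1}+(x_1-x)^{-1}\big).
$$
*The same holds with $f(u)$ replaced by $ru-u^3$, uniformly in $r\in[0,1]$.*

*Proof.* After shrinking $Q$ slightly we may assume that $v$ is continuous on $\overline Q$. Where $v\ge0$, we have $(\partial_t-\partial_x^2)v\le C_K-v^3/2$.

Let $\Psi$ be $A$ times the bracket in the statement. If $A\ge2$ and $A^3\ge2C_K$, then $(\partial_t-\partial_x^2)\Psi\ge C_K-\Psi^3/2$. Moreover $\Psi$ is infinite on the parabolic boundary. At a positive maximum of $v-\Psi$ we would have
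$$0\le(\partial_t-\partial_x^2)(v-\Psi)\le(\Psi^3-v^3)/2<0.$$
Hence $v\le\Psi$, and likewise $-v\le\Psi$. Take $A_K=A+K$. ⋄

**Lemma 2.2.** *Equation (1.1) has a largest entire solution $u^+$ and a smallest one $u^-$. Both are adapted stationary solutions.*

*Proof.* Let $Q_m=(-m,m)^2$. Using (2.1), solve (1.1) in $Q_m$ with $u$ equal to a constant on the parabolic boundary, and let the constant increase to $+\infty$. By comparison, Lemma 2.1 and interior regularity, these solutions converge locally uniformly to a solution $U_m^+$. Also
$$
u\le U_m^+\ \text{ in }Q_m\quad\text{for every solution $u$ in a neighbourhood of }\overline Q_m. \tag{2.2}
$$
Thus $U_m^+$ decreases with $m$. Its limit $u^+$ is an entire solution that dominates all others.

The construction is measurable and adapted. The largest entire solution is unique, so it commutes with translations. The construction of $u^-$ is symmetric. ⋄

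The one force–one solution principle is therefore the statement that $u^+=u^-$ almost surely. The following two theorems concern deterministic forces. They are proved in Sections 5 and 6.

**Theorem 2.3.** *There are $\delta_0\in(0,1/2)$ and a nonempty set $\mathcal H$ of smooth functions on $\mathbb R^2$ with the following properties.*

*(i) The set $\mathcal H$ is translation invariant and compact for locally uniform convergence. Its elements, and their derivatives of each order, are uniformly bounded.*

*(ii) For every $\eta>0$ there is $\varepsilon_0>0$ such that the following holds. Let $H\in\mathcal H$, and let $\Phi:\mathbb R^2\to\mathbb R^2$ and $h$ be smooth, with*
$$
\sup\|D\Phi-I\|\le\delta_0,\qquad \sup|h-H\circ\Phi|\le\delta_0. \tag{2.3}
$$
*Then, for $0<\varepsilon\le\varepsilon_0$ and all $z$ in a relatively dense subset of $\mathbb R^2$ depending only on $H$ and $\Phi$,*
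$$
\mathbb P\big(u^-(z)\le-\tfrac12,\ u^+(z)\ge\tfrac12\big)\ge1-\eta .
$$

**Theorem 2.4.** *For every $K$ there is $\varepsilon_1$ such that $u^+=u^-$ almost surely whenever $h$ is smooth, $|h|\le K$ and $\varepsilon\ge\varepsilon_1$.*

Theorem 2.3 already gives permanent memory under a deterministic force: the sign of a single value, read at an arbitrarily late time, distinguishes the two solutions with high probability. We now derive the main result.

**Theorem 2.5.** *There are a random field $h$, independent of $\xi$, and constants $\delta_0>0$ and $0<\varepsilon_0<\varepsilon_1$ with the following properties. The field $h$ is stationary and mixing under the translations of $\mathbb R^2$. It is smooth, and it and each of its derivatives are bounded by deterministic constants. For every constant $b\in[-\delta_0,\delta_0]$, equation (1.1) with force $h+b$ satisfies:*

*(i) if $0<\varepsilon\le\varepsilon_0$, then almost surely $u^-<u^+$ everywhere on $\mathbb R^2$;*

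*(ii) if $\varepsilon\ge\varepsilon_1$, then almost surely there is exactly one entire solution.*

*Proof.* Step 1: the force. Since $\mathcal H$ is compact, it carries an ergodic translation-invariant probability measure. Let $H$ have this law.

Take a Poisson process of unit intensity in $\mathbb R^2$, with independent marks $\zeta_p$ uniform on $[-1,1]^2$. Retain the points $p$ that have no other Poisson point within distance $2$. Put
$$\psi(z)=\sum_{p\text{ retained}}\zeta_p\varphi(z-p),$$
where $\varphi\not\equiv0$ is smooth and supported in the unit disc.

The field $\psi$ is stationary and has finite range of dependence. It and its derivatives have deterministic bounds. The law of $\psi(0)$ is the sum of an atom at $0$, of mass less than one, and an absolutely continuous measure. Its characteristic function $\widehat\mu$ therefore satisfies
$$
\limsup_{|k|\to\infty}|\widehat\mu(k)|<1. \tag{2.4}
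$$

Let $\psi_1,\psi_2,\dots$ be independent copies of $\psi$, independent of $H$, and set
$$
\Phi(z)=z+c\sum_{j\ge1}2^j\big(\psi_j(4^{-j}z)-\psi_j(0)\big),\qquad h=H\circ\Phi .
$$
For small $c>0$ we have $\|D\Phi-I\|\le\delta_0$, and all higher derivatives of $\Phi$ are bounded. The maps
$$
\theta_z\big(H,(\psi_j)_j\big)=\big(H(\cdot+\Phi(z)),\ (\psi_j(\cdot+4^{-j}z))_j\big)
$$
form an action of $\mathbb R^2$. It preserves the product measure, by Fubini's theorem, and it translates $h$ by $z$. So $h$ is stationary.

Step 2: mixing. It suffices to consider functions $g(H)X$ and $g'(H)X'$, where $g,g'$ are bounded and $X,X'$ are bounded functions of $\psi_1,\dots,\psi_J$.

If $g$ and $g'$ are both constant, the correlations decay because $(\psi_1,\dots,\psi_J)$ is mixing. If one is constant and the other has mean zero, the correlation vanishes.

Suppose both have mean zero. The spectral theorem gives a finite complex measure $\nu$ with
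$$\mathbb E\big[g(H)\,g'(H(\cdot+y))\big]=\int e^{ik\cdot y}\,\nu(dk),$$
and $\nu(\{0\})=0$ by ergodicity. The correlation at displacement $z$ is then at most
$$
\|X\|_\infty\|X'\|_\infty\int\prod_{j>J}\Big|\mathbb E\,e^{ic2^jk\cdot(\psi_j(4^{-j}z)-\psi_j(0))}\Big|\;|\nu|(dk).
$$
For large $|z|$ the $j$th factor equals $|\widehat\mu(c2^jk)|^2$. By (2.4), the product tends to zero as $|z|\to\infty$ for every $k\ne0$. Dominated convergence proves mixing.

Step 3: the solutions. Condition on $H$ and the $\psi_j$. Theorem 2.4 gives (ii).

Theorem 2.3 with $\eta=1/2$ shows that $u^+\not\equiv u^-$ with positive probability when $\varepsilon\le\varepsilon_0$. By continuity and stationarity, $\mathbb P(u^+(0,0)>u^-(0,0))>0$. The pair $(h,\xi)$ is mixing, so almost surely $u^+(-n,0)>u^-(-n,0)$ for infinitely many positive integers $n$.

The difference $u^+-u^-$ is a nonnegative classical solution of a linear parabolic equation with a locally bounded potential. By the strong maximum principle it is positive everywhere. ⋄

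## 3 Noisy comparator circuits

We use three gates on pairs of bits:
$$
\mathsf S(x,y)=(x\wedge y,\,x\vee y),\qquad \mathsf R(x,y)=(x,x),\qquad \mathsf L(x,y)=(y,y).
$$
A *layer* is a family of disjoint pairs $\{i,i+1\}\subset\mathbb Z$, each labelled by a gate. Unpaired sites keep their values. A layer defines a monotone map $G$ of $\{0,1\}^{\mathbb Z}$ that fixes both constant sequences. The *group* of a site is its pair, or the site itself if it is unpaired.

A *circuit* is a sequence $\mathcal C=(G_n)_{n\in\mathbb Z}$ of layers. Each site has one of seven roles in a layer, so the circuits form a compact space on which $\mathbb Z^2$ acts by translation.

**Definition 3.1.** An array of bits $(a_n(i))_{n\ge0,\,i\in\mathbb Z}$ is an *upper run* of $\mathcal C$ with fault set $F$ if $a_0\equiv1$ and
$$
a_{n+1}(i)\ge(G_na_n)(i)\qquad\text{for }(n,i)\notin F .
$$
A *lower run* has $a_0\equiv0$ and the reverse inequality. A random set $F$ is *$p$-sparse* if $\mathbb P(E\subset F)\le p^{|E|}$ for every finite set $E$.

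Two operations on finite words can be built from the gates.

*Sorting* into nondecreasing order is done by a fixed sequence of gates $\mathsf S$, as in bubble sort.

*Stretching* replaces a word $c$ by $c\circ\pi$, where $\pi$ is a nondecreasing map of the index set into itself. It is done by gates $\mathsf R$ and $\mathsf L$. First treat the positions $j$ with $\pi(j)<j$ in decreasing order, copying from $\pi(j)$ rightwards up to $j$. This overwrites only positions $i\in(\pi(j),j]$. They also satisfy $\pi(i)<i$, and none of them is a source that is still needed. Then treat the positions with $\pi(j)>j$ symmetrically. Their sources are intact, since $\pi(\pi(j))\ge\pi(j)$.

Put $N=72$, and associate with site $i$ the block $I_i=\{Ni,\dots,Ni+N-1\}$. Given a layer, perform the following stages on the blocks of each group.

1. For label $\mathsf S$, sort the $2N$ entries. For label $\mathsf R$, stretch the left block over both blocks, repeating each entry twice. For label $\mathsf L$, do the same with the right block. For an unpaired site, do nothing.
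2. Sort each block separately.
3. In each block, stretch the middle $24$ entries over the block, repeating each three times.

Pad these procedures with idle steps, so that they all take the same number $M\ge2$ of layers. Replacing every layer of $\mathcal C$ in this way gives a circuit $\Sigma\mathcal C$.

Let $D(n,i)$ be the product of $\{Mn,\dots,Mn+M-1\}$ with the union of the blocks of the group of $i$ in $G_n$. It has at most $V=2NM$ points.

**Lemma 3.2.** *Let $a$ be an upper run of $\Sigma\mathcal C$ with fault set $F$. Put $a'_n(i)=1$ if $a_{Mn}$ has at most $9$ zeros in $I_i$, and $a'_n(i)=0$ otherwise.*

*(i) If $(G_na'_n)(i)=1$ and $k=|F\cap D(n,i)|\le3$, then $a_{M(n+1)}$ has at most $3k$ zeros in $I_i$.*

*(ii) The array $a'$ is an upper run of $\mathcal C$ with fault set*
$$F'=\{(n,i):|F\cap D(n,i)|\ge4\}.$$

*(iii) If $F$ is $p$-sparse and $Vp\le1$, then $F'$ is $(Vp)^2$-sparse.*

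*The same holds for lower runs, with $0$ and $1$ exchanged.*

*Proof.* Define the *deficit* of a word $c$ relative to a word $b$ as $\sum_j(b_j-c_j)^+$. The gate $\mathsf S$ is monotone, so
$$(\mathsf Sb-\mathsf Sc)^+\le\mathsf S(b\vee c)-\mathsf Sc.$$
Since $\mathsf S$ also preserves sums, it does not increase the deficit. (This is the argument of Crandall and Tartar [9].) During sorting, each fault therefore increases the deficit by at most one.

During a stretching that repeats entries $m$ times, trace each output $j$ backwards through the copying gates to its source $\pi(j)$. If this path meets no fault, the output is at least the source. Paths through a common point have the same source, so one fault affects at most $m$ outputs. The number of zeros in the output is thus at most $m$ times the sum of the number of zero sources and the number of faults.

For (i), consider stage 1. With label $\mathsf S$, the input has deficit at most $18$ relative to the word equal to $a'_n(j)$ on each block $I_j$. After sorting, the latter word equals $1$ on $I_i$. So $I_i$ contains at most $21$ zeros. With label $\mathsf R$ or $\mathsf L$ it contains at most $2(9+3)=24$ zeros, and for an unpaired site at most $9$.

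A faultless stage 2 would put all these zeros in the first $24$ positions. Hence, after the actual stage 2, the number of zeros among the middle $24$ entries is at most the number of faults in that stage. After stage 3 and the padding, at most $3k$ zeros remain. This proves (i), and (ii) follows.

For (iii), a finite set $E$ contains at least $|E|/2$ indices whose regions $D(n,i)$ are pairwise disjoint. Summing over the choices of four faults in each region gives
$$\mathbb P(E\subset F')\le(V^4p^4)^{|E|/2}.$$

For lower runs, use $\sum_j(c_j-b_j)^+$ instead, and note that sorting puts up to $24$ ones in the last $24$ positions. ⋄

**Proposition 3.3.** *Let $p\le(8V^2)^{-1}$ and $K\ge1$. Let $a$ be a random upper run of $\Sigma^K\mathcal C$ with a $p$-sparse fault set. Then*
$$
\mathbb P(a_n(i)=0)\le6Vp\qquad\text{for }0\le n<2M^K,\ i\in\mathbb Z .
$$
*For a lower run, the same bound holds for $\mathbb P(a_n(i)=1)$.*

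*Proof.* Iterating Lemma 3.2 gives upper runs $a^{(k)}$ of $\Sigma^{K-k}\mathcal C$ with $p_k$-sparse fault sets. Here $p_0=p$ and $p_{k+1}=(Vp_k)^2\le p_k/8$. Put
$$
q_k=\sup\{\mathbb P(a^{(k)}_n(i)=0):\ 0\le n<2M^{K-k},\ i\in\mathbb Z\}.
$$
Clearly $q_K\le p_K$.

Let $k<K$, $Mm\le n<M(m+1)$ and $i\in I_j$. We have $a^{(k)}_n(i)=1$ provided that $D(m,j)$ contains no fault and the blocks of the group of $j$ consist entirely of ones at time $Mm$.

The second condition is automatic if $m=0$. If $m\ge1$, Lemma 3.2(i) shows that it holds when at most four specified values of $a^{(k+1)}_{m-1}$ equal $1$ and at most two further regions contain no fault. Hence
$$q_k\le4q_{k+1}+3Vp_k.$$
It follows that $q_0\le3V\sum_{k\le K}4^kp_k\le6Vp$. ⋄

Let $\mathcal X_K$ be the set of all translates of circuits of the form $\Sigma^K\mathcal C$. The image of $\Sigma^K$ is compact and invariant under $M^K\mathbb Z\times N^K\mathbb Z$, so $\mathcal X_K$ is compact. These sets decrease with $K$. Therefore
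$$\mathcal X=\bigcap_K\mathcal X_K$$
is nonempty, compact and translation invariant.

## 4 Realization of the gates by the deterministic equation

In this section $\varepsilon=0$. Solutions are classical for $t>0$ and continuous up to the boundary. We begin with a local comparison estimate.

**Lemma 4.1.** *Let $v,\bar v$ solve the equation on $[0,t_*]\times[x_0-R,x_0+R]$ with forces $k,\bar k$. Suppose that $v-\bar v\le K$, $k-\bar k\le\delta$ and $v(0,\cdot)-\bar v(0,\cdot)\le\delta$, where $K,\delta\ge0$. Then*
$$
v-\bar v\le e^{2t}\big(\delta+2Ke^{-R}\cosh(x-x_0)\big).
$$

*Proof.* The right side $\Psi$ is nonnegative and dominates $v-\bar v$ on the parabolic boundary. It satisfies $(\partial_t-\partial_x^2)\Psi\ge\Psi+\delta$. Since $f'\le1$, the maximum principle applies. ⋄

Let $g_\tau(y)=(4\pi\tau)^{-1/2}e^{-y^2/4\tau}$. The next lemma shows that, on a large scale $\ell$, the equation can convolve with $g_\tau$ and compare the result with a prescribed threshold.

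**Lemma 4.2.** *There is an absolute constant $K_0$ with the following property. Fix $\tau,\kappa,\Theta>0$ and $C_0\ge2$. For all large $\ell$ there are $T_0$ and smooth functions $\alpha,\beta$, supported in $(2,T_0-2)$ and with $|\alpha|+2|\beta|\le K_0$, such that the following holds.*

*Let $\vartheta$ be smooth, with $|\vartheta|\le2$ and $|\vartheta'|\le\Theta$. Let $u$ be a bounded solution on $[0,T_0+2]\times\mathbb R$ with force*
$$\alpha(t)+\beta(t)\vartheta(x/\ell)$$
*and with $|u(0,\cdot)|\le C_0$. Then $|u(T_0,\cdot)|\le2$. Moreover, for every union $A$ of at most five intervals, every $y\in\mathbb R$ and $|t-T_0|\le2$:*

*(+) if $u(0,\cdot)\ge\frac12$ on $\ell A$ and $g_\tau*1_A(y)\ge\vartheta(y)+\kappa$, then $u(t,\ell y)\ge\frac34$;*

*(−) if $u(0,\cdot)\le-\frac12$ on $\ell A$ and $g_\tau*1_{A^c}(y)\le\vartheta(y)-\kappa$, then $u(t,\ell y)\le-\frac34$.*

*The set $A$ may be empty.*

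*Proof.* We bring the two phases close together near a point where $f'=0$, let them diffuse there, and then separate them again. All errors below are uniform in $u,\vartheta,A$ and $y$. A quantity is called *negligible* if it is $O(\ell^{-k})$ for every $k$.

Step 1: the force. Put $s=\log\ell$ and
$$
t_1=s^2,\qquad t_2=t_1+s+2,\qquad t_3=t_2+\tau\ell^2,\qquad T_0=t_3+s^2 .
$$
Choose a smooth function $\rho$ with values in $[-1,2]$ and $|\rho'|\le4$ such that
$$
\rho=\begin{cases}-1&\text{on }(-\infty,t_1],\\ 2&\text{on }[t_1+1,t_2-1],\\ 3^{-1/2}&\text{on }[t_2,t_3],\\ 0&\text{on }[t_3+1,\infty).\end{cases}
$$
Set $\alpha=\rho'-f(\rho)$. Let $\sigma$ solve $\sigma'=f(\sigma)+\alpha$ with $\sigma(t_1)=1$. Then
$$
(\sigma-\rho)'=(1-\sigma^2-\sigma\rho-\rho^2)(\sigma-\rho).
$$
Since $\sigma^2+\sigma\rho+\rho^2\ge(\sigma-\rho)^2/4$, we have $0<\sigma-\rho\le2$. The coefficient in this equation lies in $[-27,1]$, and it is at most $-11$ while $\rho=2$. Hence $\delta=\sigma(t_2)-\rho(t_2)$ satisfies
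$$
c\ell^{-27}\le\delta\le C\ell^{-11}. \tag{4.1}
$$
Let $\chi\ge0$ be a translate of a fixed smooth bump of integral one, with support in $(t_3-1,t_3)$. Set $\beta=-\delta\chi$. For large $\ell$ the bound on $\alpha$ and $\beta$ holds with $K_0=11$.

Step 2: contraction. Consider the solutions of $v'=f(v)+\alpha$ started at time $0$ from $\pm\frac12$ and $\pm C_0$. At time $t_1$ they differ negligibly from $\pm1$. As $f'\le1$, at time $t_2$ they differ negligibly from $\sigma(t_2)$ or $\rho(t_2)$, respectively.

Put $W=(u-\rho)/\delta$. Comparison and (4.1) give
$$-o(1)\le W(t_2,\cdot)\le1+o(1).$$
Let $A'$ consist of the points at distance more than $\ell^{-1/2}$ from $A^c$. Apply Lemma 4.1 with $R=\sqrt\ell$, noting that $e^{2t_2-\sqrt\ell}$ is negligible. On $\ell A'$ we obtain $W(t_2,\cdot)\ge1-o(1)$ in case (+), and $W(t_2,\cdot)\le o(1)$ in case (−).

Step 3: diffusion. On $[t_2,t_3]$ we have $f'(\rho)=0$, and
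$$
\partial_tW=\partial_x^2W-\sqrt3\,\delta W^2-\delta^2W^3-\chi(t)\vartheta(x/\ell).
$$
As long as $|W|\le4$, the nonlinear terms contribute $O(\delta\ell^2)=o(1)$ to Duhamel's formula. The formula then gives $|W|\le3+o(1)$, so the bound $|W|\le4$ holds throughout.

Heat flow for a time at most $1$ changes $\vartheta(\cdot/\ell)$ by $O(\Theta/\ell)$. Consequently
$$
W(t_3,\ell y)=\big(g_\tau*W(t_2,\ell\,\cdot)\big)(y)-\vartheta(y)+o(1).
$$
Now $|A\setminus A'|\le10\ell^{-1/2}$, and the functions $g_\tau*1_A$ and $\vartheta$ are uniformly Lipschitz. So for $|x-\ell y|\le\sqrt\ell$ we have $W(t_3,x)\ge\kappa/2$ in case (+), and $W(t_3,x)\le-\kappa/2$ in case (−).

Step 4: amplification. The spatially constant solution starting from $\rho(t_3)+\kappa\delta/2$ at time $t_3$ is at least $c\kappa\delta$ at time $t_3+1$. From then on it solves $v'=v-v^3$. By (4.1), it exceeds $7/8$ after a further time $O(s)$, and it stays above $7/8$.

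Lemma 4.1 with $R=\sqrt\ell$ now gives (+), because $e^{2(s^2+2)-\sqrt\ell}$ is negligible. The proof of (−) is the same. Comparison with spatially constant solutions gives $|u(T_0,\cdot)|\le2$. ⋄

From now on put
$$C_0=4A_{K_0+1},\qquad w=1/30.$$
Besides the layers of Section 3, we admit the two *constant layers*, which map every sequence to all ones or to all zeros.

**Proposition 4.3.** *There are $\ell\ge2/w$, $T>0$, and for each layer $G$ a smooth function $H_G$ supported in $(2,T-2)\times\mathbb R$, with the following properties.*

*(i) We have $|H_G|\le K_0$. On $\{|x-\ell i|\le\ell/2\}$, the function $H_G$ is a translate of one of finitely many functions, determined by the role of site $i$.*

*(ii) Let $a\in\{0,1\}^{\mathbb Z}$. Let $u$ be a bounded solution on $[0,T+2]\times\mathbb R$ with force $H_G$ and $|u(0,\cdot)|\le C_0$. Suppose that*
$$u(0,x)\ge\tfrac12\qquad\text{whenever }|x-\ell j|\le2w\ell\text{ and }a(j)=1.$$
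*Then*
$$u(t,x)\ge\tfrac34\qquad\text{whenever }|t-T|\le2,\ |x-\ell i|\le3w\ell\text{ and }(Ga)(i)=1.$$

*(iii) The corresponding statement holds for the value $0$, with the inequalities $u\le-\frac12$ and $u\le-\frac34$.*

*Proof.* We apply Lemma 4.2 three times in succession, so that $T=3T_0$. Positions are measured in units of $\ell$.

Let $\gamma\in(0,w)$ be small. The *cell* at $q\in\frac13\mathbb Z$ is the interval $P_q=[q-w,q+w]$. Its *core* is $[q-w+\gamma,q+w-\gamma]$, and the rest is its *rim*. A cell *carries* $1$ if $u\ge\frac12$ on its core, and carries $0$ if $u\le-\frac12$ there. It may carry neither value.

The three rounds have the following tasks.

*Round 1* copies the value near each integer $i$ into the cell $P_i$.

*Round 2* computes the gates in the following cells:

| group | cells and their values |
|---|---|
| unpaired site $i$ | $a(i)$ in $P_i$ |
| $\mathsf S$ on $\{i,i+1\}$ | $a(i)\wedge a(i+1)$ in $P_{i+1/3}$, and $a(i)\vee a(i+1)$ in $P_{i+2/3}$ |
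| $\mathsf R$ on $\{i,i+1\}$ | $a(i)$ in $P_{i+1/3}$ |
| $\mathsf L$ on $\{i,i+1\}$ | $a(i+1)$ in $P_{i+2/3}$ |

*Round 3* copies into $[i-3w,i+3w]$ the value of the nearest cell used in Round 2. This value is $(Ga)(i)$.

In Rounds 1 and 2 we take $\vartheta=2$ outside the output cells. By (−) with $A=\emptyset$, we have $u\le-\frac34$ outside these cells at the end of the round, regardless of the input.

In Round 1 we take $\vartheta=\frac12$ on the cores. This performs the task provided that $2e^{-w^2/4\tau}\le\frac14$ and $\kappa\le\frac14$.

Every output in Rounds 2 and 3 has the same geometry. It is centred at a point $q$ and has one or two input cells. For some $d\in\{0,\frac13,\frac23\}$, the input cells have centres within distance $d$ of $q$. All other cells of the preceding round have centres at distance at least $d+\frac13=d+10w$.

Let $|y-q|\le3w$, and call $g_\tau*1_E(y)$ the *weight* of a set $E$. Each input cell has weight
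$$
m_j(y)\ge\mu_d:=2w(4\pi\tau)^{-1/2}e^{-(d+4w)^2/4\tau}.
$$
The far region $\{x:|x-q|\ge d+9w\}$ contains all other cells. Its weight is at most $2e^{-(d+6w)^2/4\tau}$.

Fix $\tau$ so small that this last quantity is at most $\mu_d/10$ for each $d$, and so that the condition of Round 1 holds. Put $\kappa=\min_d\mu_d/10$, which is at most $1/10$. Fix $\gamma$ so small that the rim of a cell always has weight at most $\kappa$.

For a copy or a disjunction, take $\vartheta=\mu_d/2$ on the output core in Round 2, or on the output interval in Round 3.

- If some input carries $1$, its core has weight at least $0.9\mu_d$, so (+) applies.
- If all inputs carry $0$, let $A^c$ be the union of their rims and the far region. It has weight at most $0.3\mu_d$, so (−) applies.

For a conjunction, take $\vartheta=m_1+m_2-\mu_d/2$ on the output core.

- If both inputs carry $1$, their cores have total weight at least $m_1+m_2-0.2\mu_d$, so (+) applies.
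- If one input carries $0$, let $A^c$ be the union of its rim, the other input cell and the far region. It has weight at most $m_1+m_2-0.8\mu_d$, so (−) applies.

In each case $A$ has at most five components.

For a constant layer, take $\vartheta\equiv2$ in the first two rounds. In Round 3, take $\vartheta=-1$ or $\vartheta=2$ on the output intervals, and use $A=\emptyset$.

Extend these prescriptions smoothly, with values in $[-2,2]$ and with $\vartheta=2$ near the half-integers, using one fixed extension for each role and round. This gives a common bound $\Theta$ on $|\vartheta'|$. Finally, choose $\ell$ as in Lemma 4.2. ⋄

For a sequence of layers $\mathcal C=(G_n)$, define
$$
H_{\mathcal C}(t,x)=\sum_nH_{G_n}(t-nT,x),
$$
and put
$$\mathcal H=\{H_{\mathcal C}(\cdot+z):\ \mathcal C\in\mathcal X,\ z\in\mathbb R^2\}.$$
By Proposition 4.3(i), $\mathcal H$ is a continuous image of $\mathcal X\times[0,T]\times[0,\ell]$, and the derivatives of its elements are uniformly bounded. This proves Theorem 2.3(i).

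## 5 The equation with small noise

Let $\mathcal C$ be any sequence of layers, with constant layers allowed. Suppose that (2.3) holds with $H=H_{\mathcal C}$. Since $\delta_0<1/2$, the map $\Phi$ is a diffeomorphism with a $2$-Lipschitz inverse. Put
$$
z_{n,i}=\Phi^{-1}(nT,\ell i),\qquad B_{n,i}=\{|t-nT|\le1,\ |x-\ell i|\le\tfrac52w\ell\}.
$$
An entire solution $u$ defines two arrays of bits:

- $a^+_n(i)=1$ if and only if $u\ge\frac12$ on $\Phi^{-1}(B_{n,i})$;
- $a^-_n(i)=0$ if and only if $u\le-\frac12$ on $\Phi^{-1}(B_{n,i})$.

**Lemma 5.1.** *The constant $\delta_0$ can be chosen so that, for every $p>0$, there is $\varepsilon_0>0$ with the following property. For all $\mathcal C,\Phi,h$ as above and $0<\varepsilon\le\varepsilon_0$, there is a $p$-sparse set $F\subset\mathbb Z^2$ such that, almost surely, every entire solution satisfies*
$$
a^+_{n+1}(i)\ge(G_na^+_n)(i),\qquad a^-_{n+1}(i)\le(G_na^-_n)(i)\qquad\text{for }(n,i)\notin F .
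$$

*Proof.* We shall choose $R\ge2\ell$ large, then $\delta_1\in(0,1)$ small, and then $\delta_0$. Put
$$
Q_{n,i}=z_{n,i}+(-1,T+3)\times(-R-1,R+1),
$$
$$F=\{(n,i):\ \varepsilon\sup|Z_{Q_{n,i}}|>\delta_1\}.$$

Fix $(n,i)\notin F$. After translating, we may assume that $(n,i)=(0,0)$ and $\Phi(0)=0$. Then
$$|\Phi(z)-z|\le\delta_0|z|,\qquad|\Phi^{-1}(z)-z|\le2\delta_0|z|.$$
The functions $H_{\mathcal C}$ are uniformly Lipschitz. So, for small $\delta_0$, both displacements are at most $1$ on $Q_{0,0}$, and $|h-H_{\mathcal C}|\le\delta_1$ there.

By Lemma 2.1, $|u|\le C_0$ on $[0,T+2]\times[-R,R]$. On this rectangle $H_{\mathcal C}=H_{G_0}$. The function $v=u-\varepsilon Z_{Q_{0,0}}$ solves the deterministic equation there with force $h+f(u)-f(v)$. This force differs from $H_{G_0}$ by at most $C\delta_1$.

Let $\bar u$ be the bounded solution on the line with force $H_{G_0}$ whose initial value is $u(0,\cdot)$ on $[-R,R]$, extended continuously by constants. It is bounded by a constant depending only on $C_0$ and $K_0$. Lemma 4.1, applied in both directions, gives
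$$
|u-\bar u|\le Ce^{2(T+2)}\big(\delta_1+e^{\ell-R}\big)\qquad\text{on }[0,T+2]\times[-\ell,\ell].
$$
Choose $R$ and $\delta_1$ so that the right side is at most $1/4$.

Suppose that $(G_0a_0^+)(0)=1$. This depends only on the sites $j\in\{-1,0,1\}$. For these sites, $\Phi$ maps the segment $\{0\}\times\{|x-\ell j|\le2w\ell\}$ into $B_{0,j}$. Apply Proposition 4.3(ii) to $\bar u$, with $a=a_0^+$ on these three sites and $a=0$ elsewhere. It follows that
$$u\ge\tfrac12\qquad\text{on }\{|t-T|\le2,\ |x|\le3w\ell\}.$$
This set contains $\Phi^{-1}(B_{1,0})$, because $w\ell\ge2$. Hence $a_1^+(0)=1$. The assertion about $a^-$ follows in the same way from Proposition 4.3(iii).

It remains to prove sparseness. The points $z_{n,i}$ are separated by at least $\min(T,\ell)/2$. So each $Q_{n,i}$ meets at most $J$ of the rectangles, itself included, where $J$ is independent of $\mathcal C$ and $\Phi$.

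A finite set $E$ therefore contains at least $|E|/J$ indices with disjoint rectangles. The corresponding fields $Z_Q$ are independent, and
$$
\mathbb P(E\subset F)\le\mathbb P\big(\varepsilon\sup|Z_{Q_{0,0}}|>\delta_1\big)^{|E|/J}.
$$
The probability on the right does not depend on $\Phi$, and it tends to zero with $\varepsilon$. ⋄

*Proof of Theorem 2.3(ii).* Absorbing a translation into $\Phi$, we may assume that $H=H_{\mathcal C}$ with $\mathcal C\in\mathcal X$. Choose $p\le(8V^2)^{-1}$ with $12Vp\le\eta$, and take $\varepsilon_0$ from Lemma 5.1. The points $z_{n,i}$ are relatively dense. Fix one of them.

For each $K$, the circuit $\mathcal C$ lies in $\mathcal X_K$. Hence there is an integer $n_K$ with
$$M^K\le n-n_K<2M^K$$
such that $(G_{n_K+m})_m$ is a spatial translate of a circuit in the image of $\Sigma^K$.

Let $\mathcal C^K$ be obtained from $\mathcal C$ by replacing the layer $G_{n_K}$ with the constant layer of ones. Put
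$$h^K=h+(H_{\mathcal C^K}-H_{\mathcal C})\circ\Phi,$$
and let $u^K$ be the largest entire solution with force $h^K$. Lemma 5.1 applies to $\mathcal C^K$, $\Phi$ and $h^K$.

Let $a^+$ be the array defined by $u^K$. Put $a_0\equiv1$ and $a_m=a^+_{n_K+m}$ for $m\ge1$. Since $G_{n_K}$ maps all ones to all ones, $a$ is an upper run of the unmodified circuit $(G_{n_K+m})_m$ with a $p$-sparse fault set. Proposition 3.3 gives
$$
\mathbb P\big(u^K(z_{n,i})\ge\tfrac12\big)\ge1-6Vp .
$$

Now fix a square $Q_m$ containing $z_{n,i}$. As $n_K\to-\infty$, we have $h^K=h$ near $\overline Q_m$ for large $K$. Then (2.2) gives $u^K\le U_m^+$ in $Q_m$, so
$$\mathbb P\big(U_m^+(z_{n,i})\ge\tfrac12\big)\ge1-6Vp.$$
Since $U_m^+$ decreases to $u^+$, the same bound holds for $u^+$.

Using the constant layer of zeros and lower runs, we likewise obtain $\mathbb P(u^-(z_{n,i})\le-\frac12)\ge1-6Vp$. A union bound completes the proof. ⋄

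## 6 The equation with large noise

*Proof of Theorem 2.4.* Put $\lambda=\varepsilon^{-2/3}$ and $U^\pm(t,x)=\lambda u^\pm(\lambda^2t,\lambda x)$. These functions solve
$$
\partial_tU=\partial_x^2U+rU-U^3+\tilde h+\tilde\xi,\qquad r=\lambda^2, \tag{6.1}
$$
where $\tilde\xi$ is a standard white noise. For large $\varepsilon$ we have $r\le1$ and $|\tilde h|\le\lambda^3K\le1$. No constant below depends on $r$ or $\tilde h$.

The difference $W=U^+-U^-\ge0$ solves $\partial_tW=\partial_x^2W+(r-S)W$, where
$$
S=(U^+)^2+U^+U^-+(U^-)^2\ge\max\big\{\tfrac34(U^+)^2,\ \tfrac14W^2\big\}.
$$
In particular $(\partial_t-\partial_x^2)W\le C-W^3/8$. The barrier from Lemma 2.1, with a larger constant and applied on unit squares, bounds $W$ by a deterministic constant.

Let $B$ be an independent Brownian motion with generator $\partial_x^2$, started at $0$. The Feynman–Kac formula gives
$$
\mathbb E\,W(0,0)\le Ce^{rn}\,\mathbb E\prod_{k<n}X_k,\qquad X_k=\exp\Big(-\int_k^{k+1}S(-s,B_s)\,ds\Big). \tag{6.2}
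$$

Let $Q=(-1,0)\times(-1,1)$, and fix a nonzero test function $\varphi$ supported in $Q$. Testing (6.1) against $\varphi$ shows that, for some constant $C_1$, the bound $|U^+|\le1$ on $\operatorname{supp}\varphi$ implies $\langle\tilde\xi,\varphi\rangle\le C_1$. With $Z_Q$ now formed from $\tilde\xi$, choose $C_2$ so that the event
$$
\Gamma=\{\langle\tilde\xi,\varphi\rangle>C_1,\ \|Z_Q\|_{C^{1/8}}\le C_2\}
$$
has probability $\pi_0>0$. This event depends only on the noise in $Q$.

On $\Gamma$ we have $|U^+|>1$ somewhere on $\operatorname{supp}\varphi$. Also, Lemma 2.1 and interior Hölder estimates for $U^+-Z_Q$ give $U^+$ a deterministic modulus of continuity near $\operatorname{supp}\varphi$. So on $\Gamma$ we have $|U^+|\ge\frac12$ on some square of fixed size, lying in a fixed compact subset of $Q$.

Let $\eta_k$ be the indicator of the corresponding event for $Q+(-k,\lfloor B_k\rfloor)$. Condition on $\tilde\xi$ and on $B$ up to time $k$. If $\eta_k=1$, then with probability bounded below the path $(-s,B_s)$ stays in such a square throughout the time span of the square. Hence, for some $c>0$,
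$$
\mathbb E\big[X_k\mid\tilde\xi,\ B|_{[0,k]}\big]\le e^{-c\eta_k},
$$
and therefore $\mathbb E\prod_{k<n}X_ke^{c\eta_k}\le1$.

Given $B$, the $\eta_k$ are independent Bernoulli variables with parameter $\pi_0$, because their rectangles are disjoint. Since $X_k\le1$, the Cauchy–Schwarz inequality gives
$$
\mathbb E\prod_{k<n}X_k\le\mathbb E\prod_{k<n}X_k^{1/2}\le\Big(\mathbb E\,e^{-c\sum_{k<n}\eta_k}\Big)^{1/2}=\big(1-\pi_0(1-e^{-c})\big)^{n/2}.
$$
For small $r$, that is, for large $\varepsilon$, the right side of (6.2) tends to zero as $n\to\infty$. The argument applies at every point of $\mathbb R^2$, and $W$ is continuous. Thus $W\equiv0$ almost surely. ⋄
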